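\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}

\title[Dimension distortion under incompressible mappings]
{Sharp dimension distortion under incompressible Sobolev mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

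\begin{abstract}
We find the exact amount by which a volume-preserving homeomorphism $f$ between domains of $\R^n$, with $f\in W^{1,p}$ and $f^{-1}\in W^{1,q}$, can increase Hausdorff dimension. If a set of dimension $d$ is mapped onto a set of dimension $s$, then
$s-d\le (n-d)\min\{s/p,(n-s)/q\}$.
The largest value of $s$ allowed by this inequality is attained for all $n\ge2$, all $d\in[0,n)$, and all exponents $p,q\ge1$ with $1/(n-1)\le p/q\le n-1$, a range to which the problem always reduces. As a consequence, we obtain the optimal upper and lower bounds for incompressible homeomorphisms in $W^{1,p}$ with $p\ge n-1$. These improve Kaufman's bound for general Sobolev mappings precisely when that bound exceeds $n-1$, and they remain non-trivial for $n-1\le p\le n$.
\end{abstract}

\maketitle

\section{Introduction}

Volume-preserving mappings of limited smoothness appear throughout continuum mechanics. In nonlinear elasticity, the deformations of an incompressible body are modeled by Sobolev mappings with Jacobian equal to one \cite{Ball77}, and the requirement that matter does not interpenetrate leads to homeomorphisms, often with a Sobolev inverse \cite{Ball81,HKbook}. In fluid dynamics, mappings of the same kind arise as flows of divergence-free vector fields that just fail to be Lipschitz \cite{BN}. Such mappings can turn smooth sets into fractal ones, and it is natural to measure this effect through the Hausdorff dimension.

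Without the volume constraint, the distortion of dimension is well understood. Gehring-V\"ais\"al\"a \cite{GV} obtained the first bounds for quasiconformal mappings, and Astala \cite{Astala} found the optimal ones in the plane. Kaufman \cite{Kaufman} showed that a continuous mapping in $W^{1,p}$, $p>n$, sends a set of dimension $d<n$ to a set of dimension at most $\kappa_p(d)$, and that this cannot be improved. Here and below,
\[
\kappa_p(d):=\frac{pd}{p-n+d}\quad\text{if } p>n,
\qquad \kappa_p(d):=n\quad\text{if } p\le n .
\]
Later work has treated families of subspaces \cite{BMT}, sub-critical exponents \cite{HH}, metric spaces \cite{BTW}, Orlicz--Sobolev classes \cite{CKK} and mappings of integrable distortion \cite{Hitruhin}. We refer to \cite{Tyson} for a survey. The standard extremal examples in this theory enlarge small balls, which an incompressible mapping cannot do. Recently, Li \cite{Li} raised the question of which geometric features of a body are constrained by incompressibility, and found the critical Sobolev exponents for deforming a ball into a cusp domain or into the von Koch snowflake. To our knowledge, the incompressible counterpart of Kaufman's theorem has remained undetermined for every $n\ge2$. In this manuscript we determine it.

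We call a homeomorphism $f\in W^{1,1}_\loc(\Omega;\R^n)$ \textit{incompressible} if $\det Df=1$ almost everywhere and $|f(A)|=|A|$ for all Borel sets $A\subset\Omega$. For $q\in[1,\infty)$ and $d\in[0,n)$, we define $\beta_q(d)\in(d,n)$ by
\begin{equation}\label{eq:beta}
\frac1{n-\beta_q(d)}=\frac1{n-d}+\frac1q .
\end{equation}

\begin{theorem}\label{thm:upper}
Let $n\ge2$ and $p,q\in[1,\infty)$. Suppose $f:\Omega\to\Omega'$ is an incompressible homeomorphism between domains of $\R^n$, with $f\in W^{1,p}_\loc$ and $f^{-1}\in W^{1,q}_\loc$. If $E\subset\Omega$ and $\dim_HE=d<n$, then
\begin{equation}\label{eq:main}
\dim_H f(E)\le\min\{\kappa_p(d),\beta_q(d)\}.
\end{equation}
\end{theorem}

In terms of $s=\dim_Hf(E)$, the bound \eqref{eq:main} takes the symmetric form
\begin{equation}\label{eq:sym}
s-d\le(n-d)\min\left\{\frac{s}{\max\{p,n\}},\ \frac{n-s}{q}\right\}.
\end{equation}
The first term in \eqref{eq:main} is Kaufman's. When $\beta_q(d)<n-1$, the second can also be reached by pulling back test functions for a Sobolev capacity, as in Iwaniec-Martin \cite{IM} and in the theory of composition operators \cite{Ukhlov}. We give a direct covering argument that has no such restriction.

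The exponents $p$ and $q$ are not independent. If $p>(n-1)q$, then $f^{-1}$ automatically lies in $W^{1,p/(n-1)}_\loc$, and likewise with the roles of $f$ and $f^{-1}$ exchanged (see Lemma~\ref{lem:inverse}). Hence nothing is lost by assuming that
\begin{equation}\label{eq:range}
p\le(n-1)q\qquad\text{and}\qquad q\le(n-1)p .
\end{equation}
Our main result is that \eqref{eq:main} is attained throughout this range.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $d\in[0,n)$, and let $p,q\in[1,\infty)$ satisfy \eqref{eq:range}. There are an incompressible homeomorphism $f:\R^n\to\R^n$, equal to the identity outside the unit cube, with $f\in W^{1,p}_\loc$ and $f^{-1}\in W^{1,q}_\loc$, and a compact set $E$ such that
\[
\dim_HE=d\qquad\text{and}\qquad \dim_Hf(E)=\min\{\kappa_p(d),\beta_q(d)\}.
\]
\end{theorem}

This is more than the affine picture suggests. For instance, let $n=3$ and $p=q$. If $\det A=1$ and $\|A\|,\|A^{-1}\|\le\lambda$, then $A$ maps the unit ball to an ellipsoid whose $s$-dimensional Hausdorff content is at most a constant times $\lambda^{\min\{s,1,3-s\}}$. Covering by ellipsoids, as in Douady-Oesterl\'e \cite{DO}, would thus lead one to expect $\min\{s,1,3-s\}$ where \eqref{eq:sym} has $\min\{s,3-s\}$. Our examples do better for $1<s<2$ because they draw small balls out into branching trees.

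The two theorems also settle the problem when nothing is assumed about the inverse.

\begin{corollary}\label{cor:single}
Let $n\ge2$ and $p\in[n-1,\infty)$. Suppose $f\in W^{1,p}_\loc(\Omega;\R^n)$ is an incompressible homeomorphism, and let $E\subset\Omega$, $d=\dim_HE$ and $s=\dim_Hf(E)$. Then $d=n$ if and only if $s=n$. If $d<n$, then
\begin{equation}\label{eq:single}
s\le\min\{\kappa_p(d),\beta_{p/(n-1)}(d)\}
\quad\text{and}\quad
d\le\min\{\kappa_{p/(n-1)}(s),\beta_p(s)\},
\end{equation}
and in particular
\[
-\frac1p\le\frac1{n-s}-\frac1{n-d}\le\frac{n-1}p .
\]
The first bound in \eqref{eq:single} is attained for each $d\in[0,n)$, and the second for each $s\in[0,n)$.
\end{corollary}

For $p>n$ we have $\beta_{p/(n-1)}(d)<\kappa_p(d)$ exactly when $\kappa_p(d)>n-1$. Thus incompressibility improves Kaufman's bound above dimension $n-1$, and gives no improvement below it. For $p\le n$ Kaufman's bound is empty, and for $p<n$ a general Sobolev homeomorphism can even map a null set onto a set of positive measure \cite[Chapter~4]{HKbook}. In contrast, Corollary~\ref{cor:single} applies down to $p=n-1$, and so to all $p\ge1$ in the plane. There it shows that the image of a circle can have dimension $s>1$ only if $p\le(2-s)/(s-1)$. For $s=\log4/\log3$ this is the critical exponent found by Li \cite[Theorem~1.3]{Li} for the snowflake, in the different setting of mappings defined only inside the disk.

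This paper is organized as follows. Section~\ref{sec:background} collects the notation and the known results that we use. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. In Section~\ref{sec:sharp} we construct the extremal mappings of Theorem~\ref{thm:sharp}, and Section~\ref{sec:single} contains the proof of Corollary~\ref{cor:single}.

\section{Background}\label{sec:background}

\subsection{Notation and dimensions.}
Throughout, $n\ge2$. The relation $A\lesssim B$ means $A\le CB$ for a constant $C$ whose dependence is specified in context, and $A\simeq B$ means $A\lesssim B\lesssim A$. We write $|A|$ for Lebesgue measure, $B(x,r)$ for open balls, $u_B$ for the average of $u$ over $B$, and $\|\cdot\|$ for the operator norm. All cubes are closed with sides parallel to the axes, and $Q_0=[0,1]^n$.

The Hausdorff content $\cH^s_\infty(A)$ is the infimum of $\sum_i(\diam A_i)^s$ over all countable covers of $A$, and $\dim_HA=\inf\{s>0:\cH^s_\infty(A)=0\}$. By the mass distribution principle, $\dim_HA\ge s$ whenever a compact set $A$ carries a probability measure $m$ with $m(B(x,u))\lesssim u^s$ for all $x$ and $u$.

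\subsection{Incompressible mappings.}
We rely on the following two theorems.

\begin{theoremA}[Kaufman \cite{Kaufman}]\label{thm:K}
If $p>n$, $f\in W^{1,p}_\loc(\Omega;\R^n)$ is continuous, and $E\subset\Omega$ has $\dim_HE=d<n$, then $\dim_Hf(E)\le\kappa_p(d)$.
\end{theoremA}

\begin{theoremA}[Hencl, Koskela \cite{HK06} for $n=2$; Cs\"ornyei, Hencl, Mal\'y \cite{CHM}]\label{thm:CHM}
If $f\in W^{1,n-1}_\loc(\Omega;\R^n)$ is a homeomorphism of finite distortion, which is the case if $\det Df>0$ almost everywhere, then $f^{-1}\in W^{1,1}_\loc(f(\Omega);\R^n)$.
\end{theoremA}

\begin{lemma}\label{lem:inverse}
Let $f\in W^{1,p}_\loc(\Omega;\R^n)$ be an incompressible homeomorphism. If $f^{-1}\in W^{1,1}_\loc$, then $f^{-1}$ is incompressible. If $p\ge n-1$, then $f^{-1}\in W^{1,p/(n-1)}_\loc$.
\end{lemma}

\begin{proof}
Suppose $f^{-1}\in W^{1,1}_\loc$. Outside sets of arbitrarily small measure, $f$ and $f^{-1}$ agree, together with their derivatives, with $C^1$ mappings. Since $f$ preserves measure, the chain rule at density points gives $D(f^{-1})(f(x))=Df(x)^{-1}$ for almost every $x$. This proves the first assertion. The second follows from Theorem~\ref{thm:CHM}, the inequality $\|A^{-1}\|\le\|A\|^{n-1}$ for $\det A=1$, and a change of variables.
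\end{proof}

For an open set $U\subset\R^n$, let $\cD(U)$ be the group of $C^\infty$ diffeomorphisms of $\R^n$ with Jacobian $1$ that equal the identity outside a compact subset of $U$. The next extension property is standard.

\begin{lemma}\label{lem:extend}
Let $C_1,\dots,C_M$ be disjoint compact convex subsets of a domain $U\subset\R^n$. Let $T_1,\dots,T_M$ be affine maps of determinant $1$ such that the sets $T_i(C_i)$ are disjoint and lie in $U$. Then some $H\in\cD(U)$ agrees with $T_i$ on $C_i$ for every $i$.
\end{lemma}

\begin{proof}
Choose smoothly bounded convex bodies $C_i'$, with $C_i\subset\inte C_i'$, that satisfy the same hypotheses. By the disc theorem \cite{Palais}, \cite[Chapter~8, \S3]{Hirsch}, there is a diffeomorphism $h$, compactly supported in $U$, that agrees with $T_i$ on $C_i'$ for every $i$. The function $\det Dh-1$ has integral zero and compact support in the connected open set $U'=U\setminus\bigcup_iC_i$. Hence $(\det Dh-1)\,dx$ has a primitive with compact support in $U'$, and Moser's method \cite{Moser} gives a diffeomorphism $k$, compactly supported in $U'$, with $\det D(h\circ k)=1$. Take $H=h\circ k$.
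\end{proof}

\section{Hausdorff dimension under incompressible mappings}\label{sec:upper}

The bound $\beta_q$ requires neither injectivity nor exact preservation of volume.

\begin{proposition}\label{prop:upper}
Let $U\subset\R^n$ be open, $q\in[1,\infty)$, and let $g\in W^{1,q}_\loc(U;\R^n)$ be continuous. Suppose there is $L>0$ with $|g^{-1}(A)|\le L|A|$ for all Borel sets $A\subset\R^n$. If $\dim_HE=d<n$, then $\dim_Hg^{-1}(E)\le\beta_q(d)$.
\end{proposition}

\begin{proof}
Fix $a\in(d,n)$, and set $c=n-a$ and $\gamma=qc/(q+c)$, so that $\beta_q(a)=n-\gamma$. Fix $s>n-\gamma$, a compact set $F\subset U$, and an open set $V$ with $F\subset V\Subset U$. It is enough to show that $\cH^s_\infty(F\cap g^{-1}(E))=0$. The implicit constants below do not depend on $r$ or $A$.

\smallskip\noindent
\textit{Claim:} Let $r$ be small and $\delta=r^{1+c/q}$. If $A$ is a union of at most $r^{-a}$ balls of radius $r$, then $\cH^s_\infty(F\cap g^{-1}(A))\lesssim\delta^{s-n+\gamma}$.

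\begin{proof}[Proof of Claim]
We may assume $A\ne\emptyset$. The function $u=\max\{0,1-\dist(g,A)/r\}$ is continuous, equals $1$ on $g^{-1}(A)$, and satisfies $|\nabla u|\le\|Dg\|/r$ almost everywhere. By the hypothesis on $g$ and the choice of $\delta$,
\begin{equation}\label{eq:u}
\int_Vu\lesssim r^{c}=\delta^{\gamma},\qquad
\int_V|\nabla u|^q\lesssim r^{-q}=\delta^{\gamma-q}.
\end{equation}
Since $\gamma<q$, we can fix $\eta>0$ with $s>n-q+\eta q$. Let $x\in F\cap g^{-1}(A)$ and $B_l=B(x,2^{-l}\delta)\subset V$ for $l\ge0$. We select a ball $B_x$ by the usual telescoping argument (cf.\ \cite{HeiKos}). If $u_{B_0}\ge1/2$, let $B_x=B_0$. Otherwise, as $u_{B_l}\to1$, there is $l$ with $|u_{B_{l+1}}-u_{B_l}|\gtrsim2^{-l\eta}$, and we let $B_x=B_l$. In this case the Poincar\'e inequality gives
\[
\int_{B_x}|\nabla u|^q\gtrsim\delta^{n-q}\,2^{-l(n-q+\eta q)}\ge\delta^{n-q}\,2^{-ls}.
\]
In both cases,
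\[
(\diam B_x)^s\lesssim\delta^{s-n}\int_{B_x}u+\delta^{s-n+q}\int_{B_x}|\nabla u|^q .
\]
Choose disjoint balls $B_x$ whose five-fold enlargements cover $F\cap g^{-1}(A)$, sum over them, and apply \eqref{eq:u}.
\end{proof}

Since $a>d$, for every $J$ we can cover $E$ by balls with radii in $\{2^{-j}:j\ge J\}$ so that the $a$-th powers of the radii have sum at most $1$. At most $2^{ja}$ of these balls have radius $2^{-j}$. By the Claim, for large $J$,
\[
\cH^s_\infty(F\cap g^{-1}(E))\lesssim\sum_{j\ge J}2^{-j(1+c/q)(s-n+\gamma)},
\]
and the right-hand side tends to $0$ as $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Theorem~\ref{thm:K} to $f$ if $p>n$, and Proposition~\ref{prop:upper} to $g=f^{-1}$.
\end{proof}

\section{Extremal incompressible mappings}\label{sec:sharp}

We write $x=(y,z)\in\R^{n-1}\times\R$ and $e=(0,1)$, and we work with the truncated cones
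\[
K=\{|y|\le z\le1\},\qquad K^*=\{|y|\le2z,\ z\le4\}.
\]
The goal is to spread a very small ball over a fractal set at the least possible cost. The construction has three stages.
\begin{itemize}
\item We push a copy of $K$ along the axis of $K^*$, from near the vertex to unit distance. The copy moves rigidly, and the material behind it is drawn into a thin tube.
\item We do this simultaneously inside many narrow cones with a common vertex, map the moving cones affinely onto small copies of $K$, and repeat inside each copy. Every point undergoes at most one non-affine step, so the constants in the estimates do not accumulate.
\item We insert the resulting mappings at a rapidly decreasing sequence of scales and pass to the limit.
\end{itemize}
Nested Cantor constructions go back in this subject to \cite{GV}, and thin tentacles have been used to build Sobolev homeomorphisms in, for instance, \cite{BHM}. The additional difficulty here is to preserve volume while keeping the growth of both $Df$ and $Df^{-1}$ optimal.

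\subsection{Moving the tip of a cone}

\begin{lemma}\label{lem:finger}
For each $\eta\in(0,1)$ there is $C=C(n,\eta)$ with the following property. For every $\rho\in(0,1)$ there is $F_\rho\in\cD(\inte K^*)$ such that $F_\rho(\rho e+w)=e+w$ for all $w\in K$, and for all $x\in K^*$,
\[
\|DF_\rho(x)\|\le C(|x|+\rho)^{-1-\eta},\qquad
\|DF_\rho(x)^{-1}\|\le C(|x|+\rho)^{-\frac1{n-1}-\eta}.
\]
\end{lemma}

\begin{proof}
For any smooth function $\chi$ on $\R^n$, the vector field
\[
V[\chi]=\left(-\frac{\partial_z\chi}{n-1}\,y,\ \ \chi+\frac{y\cdot\nabla_y\chi}{n-1}\right)
\]
is divergence-free. Choose $z_1\in(0,1)$ and a smooth function $b$ with $b=0$ on $(-\infty,z_1]$, $b=1$ on $[1,\infty)$ and $0\le b'\le1+\eta/2$. Choose a smooth non-increasing $\omega$ with $\omega=1$ on $[0,1]$ and $\omega=0$ on $[3/2,\infty)$. Let $\chi(y,z)=b(z)\,\omega(|y|/z)$ for $z>0$ and $\chi=0$ for $z\le0$, and set $Y=V[\chi]$. We record three properties of $Y$.

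First, $Y$ vanishes outside $\{z\ge z_1,\ |y|\le3z/2\}$ and is homogeneous of degree $0$ for $z\ge1$. Thus $Y$ is bounded and $\|DY(\xi)\|\lesssim(1+|\xi|)^{-1}$. Second, $\partial_z\chi\ge0$, so the horizontal component of $Y$ is a non-positive multiple of $y$. Third, $\chi=b(z)$ for $|y|\le z_1$, so that there
\[
DY=\operatorname{diag}\left(-\frac{b'(z)}{n-1},\dots,-\frac{b'(z)}{n-1},\,b'(z)\right)+O(|y|).
\]
By the first and third properties, there is $\delta\in(0,1)$ such that, for all unit vectors $v$,
\begin{equation}\label{eq:rates}
-\frac1{n-1}-\eta\le\langle DY(y,z)v,v\rangle\le1+\eta
\qquad\text{whenever } |y|\notin(\delta,1/\delta).
\end{equation}

Let $\zeta=\zeta(z)$ be smooth, with $\zeta=1$ for $z\le3$ and $\zeta=0$ for $z\ge7/2$. For $a\in(0,1]$ set $Z_a=V[\zeta\,\chi(\cdot/a)]$. This field has compact support in $\inte K^*$, equals $Y(x/a)$ for $z\le3$, and does not depend on $a$ for $z\ge3$. Hence, for some $C_0\ge5$,
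\begin{equation}\label{eq:Z}
|Z_a(x)|\le C_0,\qquad\|DZ_a(x)\|\le\frac{C_0}{a+|x|}.
\end{equation}
Define $F_\rho(x)=x(1)$, where $x'(a)=Z_a(x(a))$ and $x(\rho)=x$. Then $F_\rho\in\cD(\inte K^*)$. For $w\in K$ we have $Z_a(ae+w)=e$, so $a\mapsto ae+w$ is a trajectory and $F_\rho(\rho e+w)=e+w$.

Fix $x\in K^*$, and let $v(a)$ be a non-zero solution of $v'=DZ_a(x(a))v$. Set
\[
a_0=\max\left\{\rho,\frac{|x|}{2C_0}\right\},\qquad
a_1=\max\left\{a_0,\frac1{3C_0}\right\}.
\]
Then $\rho\le a_0\le a_1\le1$ and $a_0\simeq|x|+\rho$. By \eqref{eq:Z}, $|x(a)-x|\le C_0a$. If $\rho<a_0$, then $|x(a)|\ge|x|/2$ on $[\rho,a_0]$. It follows from \eqref{eq:Z} that $\log|v|$ changes by a bounded amount on $[\rho,a_0]$, and the same is clearly true on $[a_1,1]$.

Suppose $a_0<a_1$ and let $a\in[a_0,a_1]$. Then $|x(a)|\le3C_0a\le1$, so $Z_a=Y(\cdot/a)$ near $x(a)=(y(a),z(a))$, and
\[
\frac{d\log|v|}{d\log a}=\frac{\langle DY(x(a)/a)v,v\rangle}{|v|^2}.
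\]
By the second property of $Y$, the function $|y(a)|$ is non-increasing on this interval. Therefore $|y(a)|/a\in(\delta,1/\delta)$ only for $\log a$ in an interval of length at most $2\log(1/\delta)$. On that interval we use that $DY$ is bounded, and elsewhere we use \eqref{eq:rates}. Altogether, whether or not $a_0<a_1$,
\[
a_0^{\frac1{n-1}+\eta}\lesssim\frac{|v(1)|}{|v(\rho)|}\lesssim a_0^{-1-\eta},
\]
with constants depending only on $n$ and $\eta$. Since $v(1)=DF_\rho(x)v(\rho)$, the proof is complete.
\end{proof}

\subsection{Spreading a small ball}

\begin{proposition}\label{prop:block}
Let $p,q\in[1,\infty)$ satisfy \eqref{eq:range}, let $s\in(0,n)$ and $\eps>0$, and set
\begin{equation}\label{eq:tau}
P=\max\{p,n\},\qquad\tau=\min\left\{\frac sP,\frac{n-s}q\right\}.
\end{equation}
For arbitrarily small $r>0$ there are $g\in\cD(\inte Q_0)$ and a finite union $X\subset\inte Q_0$ of disjoint congruent cubes such that
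\begin{enumerate}
\item[(i)] $\diam g^{-1}(X)\le r$,
\item[(ii)] $\int_{Q_0}\big(\|Dg\|^p+\|D(g^{-1})\|^q\big)\le r^{n-P-\eps}$,
\item[(iii)] $|X\cap B(x,u)|\le r^{P\tau-s-\eps}\,u^s\,|X|$ for all $x\in\R^n$ and $u>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct $g$ in $\cD(\inte K)$ and conjugate by a fixed homothety at the end. Set $\nu=P/q$ and $\sigma=n\nu/(1+\nu)\in(0,n)$. For a small $t>0$, let $\theta=t^{\sigma/(n-1)}$ and $\ell=t^{-(n-\sigma)/n}$. Then
\begin{equation}\label{eq:param}
\theta^{n-1}\ell^{-n}=t^n,\qquad
t=\ell^{-1-\nu},\qquad
\frac1{t\ell}=\ell^{\nu},\qquad
\frac{t\ell}\theta=\ell^{\nu/(n-1)}.
\end{equation}
If $t$ is small, then $\theta\le1/4$ and $\ell\ge4$, and there are points $u_1,\dots,u_M\in\R^{n-1}$ with $|u_i|\le1/2$ and $|u_i-u_j|>4\theta$ for $i\neq j$, where $c(n)t^{-\sigma}\le M\le t^{-\sigma}$. Since $Mt^n\le t^{n-\sigma}$, for small $t$ there are also maps $S_i(w)=c_i+tw$, $1\le i\le M$, such that the sets $S_i(K)$ are disjoint and lie in $\inte K$. Write $M=t^{-\sigma'}$, and note that $\sigma'\le\sigma$ and $\sigma'\to\sigma$ as $t\to0$. We fix $t$ so small that all of this holds and
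\begin{equation}\label{eq:sigma}
(1+\nu)(\sigma-\sigma')\le\eps/2 .
\end{equation}
We also fix $\eta\in(0,1)$ with $\eta\max\{p,q\}\le\eps/4$. From now on the implicit constants may depend on all these parameters, but not on the quantities $\rho$, $N$, $j$, $x$, $u$ below.

\smallskip\noindent
\textit{One branching.} Let $P_i(y,z)=\frac14(\theta y+zu_i,\,z)$. The narrow cones
\[
P_i(K^*)=\{|y-zu_i|\le2\theta z,\ z\le1\}
\]
lie in $K$ and meet only at the origin. For $\rho\in(0,1]$ consider the affine maps
\[
A_i^\rho(w)=P_i(\rho e+4w/\ell).
\]
The linear part of $A_i^\rho$ is $(y,z)\mapsto\ell^{-1}(\theta y+zu_i,z)$, which has determinant $t^n$ by \eqref{eq:param}. The convex sets $A_i^1(K)\subset P_i(\inte K^*)$ are disjoint and lie in $\inte K$. By Lemma~\ref{lem:extend}, there is $H\in\cD(\inte K)$ with $H\circ A_i^1=S_i$ on $K$ for all $i$.

For $\rho\in(0,1)$, let $G_\rho$ be equal to $P_i\circ F_\rho\circ P_i^{-1}$ on each $P_i(K^*)$, with $F_\rho$ from Lemma~\ref{lem:finger}, and to the identity elsewhere. Then $\varphi_\rho=H\circ G_\rho$ belongs to $\cD(\inte K)$, and
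\begin{equation}\label{eq:affine}
\varphi_\rho\circ A_i^\rho=S_i\quad\text{on }K .
\end{equation}
In particular, the sets $A_i^\rho(K)$ are disjoint and lie in $\inte K$. Since $H$ and the $P_i$ do not depend on $\rho$, the derivative bounds of Lemma~\ref{lem:finger} hold for $\varphi_\rho$ on $K$, with a larger constant. By \eqref{eq:range}, both $p$ and $q/(n-1)$ are at most $P$. As $P\ge n$, we obtain
\begin{equation}\label{eq:one}
\int_K\big(\|D\varphi_\rho\|^p+\|(D\varphi_\rho)^{-1}\|^q\big)
\lesssim\rho^{-\eps/4}\int_K\frac{dx}{(|x|+\rho)^{P}}
\lesssim\rho^{\,n-P-\eps/2}.
\end{equation}

\smallskip\noindent
\textit{Iteration.} Let $\rho_N=\ell^{-N}$ and $g_0=\mathrm{id}$. For $N\ge1$ define
\[
g_N=
\begin{cases}
S_i\circ g_{N-1}\circ(A_i^{\rho_N})^{-1}&\text{on }A_i^{\rho_N}(K),\quad1\le i\le M,\\
\varphi_{\rho_N}&\text{elsewhere.}
\end{cases}
\]
By \eqref{eq:affine} and induction, $g_N\in\cD(\inte K)$. Fix $N$. For a word $I=(i_1,\dots,i_j)$ of length $|I|=j\in\{0,\dots,N\}$, set
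\[
A_I=A_{i_1}^{\rho_N}\circ\dots\circ A_{i_j}^{\rho_{N-j+1}},\qquad
S_I=S_{i_1}\circ\dots\circ S_{i_j}.
\]
Then $g_N\circ A_I=S_I\circ g_{N-j}$ on $K$. The linear part of $A_I$ is
\[
L_I(y,z)=\ell^{-j}(\theta^jy+zu_I,\,z),\qquad
u_I=u_{i_1}+\theta u_{i_2}+\dots+\theta^{j-1}u_{i_j}.
\]
Since $|u_I|\le1$, we have $\|L_I\|\le2\ell^{-j}$ and $\|L_I^{-1}\|\le2(\ell/\theta)^j$. Using \eqref{eq:param}, $q\nu=P$ and $p\le(n-1)q$, we deduce that
\begin{equation}\label{eq:linear}
\|t^jL_I^{-1}\|^p\le2^p\ell^{jp\nu/(n-1)}\le2^p\ell^{jP},\qquad
\|t^{-j}L_I\|^q\le2^q\ell^{jP}.
\end{equation}
Moreover,
\begin{equation}\label{eq:det}
\sum_{|I|=j}\det L_I=M^jt^{nj}\le t^{(n-\sigma)j}=\ell^{-nj}.
\end{equation}

Given $x\in K$, let $I$ be the longest word with $x\in A_I(K)$, and write $x=A_I(w)$ and $j=|I|$. If $j<N$, then $Dg_N(x)=D\varphi_{\rho_{N-j}}(w)\,t^jL_I^{-1}$. If $j=N$, then $Dg_N(x)=t^NL_I^{-1}$. Changing variables and applying \eqref{eq:one}, \eqref{eq:linear} and \eqref{eq:det}, we get
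\begin{equation}\label{eq:energy}
\int_K\big(\|Dg_N\|^p+\|(Dg_N)^{-1}\|^q\big)
\lesssim\sum_{j=0}^N\ell^{j(P-n)}\rho_{N-j}^{\,n-P-\eps/2}
\le(N+1)\,\rho_N^{\,n-P-\eps/2}.
\end{equation}
Since $g_N$ preserves volume and maps $K$ onto itself, $(Dg_N)^{-1}$ may be replaced here by $D(g_N^{-1})$.

\smallskip\noindent
\textit{The set $X$.} Fix a cube $Q\subset K$ and let $X=\bigcup_{|I|=N}S_I(Q)$. Then $g_N^{-1}(X)=\bigcup_{|I|=N}A_I(Q)$. The last coordinate of $A_i^\rho(y,z)$ is $\rho/4+z/\ell$, so $A_I(K)\subset K\cap\{z\le(N+1)\rho_N\}$ whenever $|I|=N$. Hence
\begin{equation}\label{eq:diam}
\diam g_N^{-1}(X)\le r:=4(N+1)\rho_N .
\end{equation}

Let $m$ be the normalized Lebesgue measure on $X$. If $t^j\le u\le t^{j-1}$ with $1\le j\le N$, then $B(x,u)$ meets a bounded number of the disjoint sets $S_I(K)$ with $|I|=j$, and each of them has mass $M^{-j}=t^{j\sigma'}$. Thus $m(B(x,u))\lesssim u^{\sigma'}$ for $t^N\le u\le1$. For $u\le t^N$ we have $m(B(x,u))\lesssim u^n/|X|\simeq u^nt^{N(\sigma'-n)}$. Consequently, for all $x$ and $u$,
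\[
u^{-s}\,m(B(x,u))\lesssim\max\{1,t^{N(\sigma'-s)}\}.
\]
Now $t^N=\rho_N^{1+\nu}$ and $(1+\nu)(\sigma-s)=\nu(n-s)-s$, while $P\tau=\min\{s,\nu(n-s)\}$. In view of \eqref{eq:sigma},
\begin{equation}\label{eq:frost}
u^{-s}\,m(B(x,u))\lesssim\rho_N^{\,P\tau-s-\eps/2}.
\end{equation}

Finally, conjugate $g_N$ by a contracting homothety that takes $K$ into $Q_0$. For large $N$, the factor $r^{-\eps/2}$ absorbs all constants and all powers of $N+1$. So \eqref{eq:diam}, \eqref{eq:energy} and \eqref{eq:frost} give (i), (ii) and (iii), and $r\to0$ as $N\to\infty$.
\end{proof}

\begin{remark}
The two inequalities in \eqref{eq:range} play separate roles. The inequality $q\le(n-1)p$ pays for the thinness of the tubes in \eqref{eq:one}, and $p\le(n-1)q$ pays for opening the narrow cones in \eqref{eq:linear}.
\end{remark}

\subsection{The proof of Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
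Let $s=\min\{\kappa_p(d),\beta_q(d)\}<n$. If $s=0$, then $d=0$, and we take for $f$ the identity and for $E$ a point. So assume $s>0$. The right-hand side of \eqref{eq:main} is strictly increasing in $d$. By Theorem~\ref{thm:upper}, it is therefore enough to arrange that $\dim_HE\le d$ and $\dim_Hf(E)\ge s$.

Let $P$ and $\tau$ be as in \eqref{eq:tau}, and choose $d_k\in(d,n)$ with $d_k\to d$. The definition of $s$ gives $(s-d)/(n-d)\le\tau$, as in \eqref{eq:sym}. Since $s<n$, it follows that $(s-d_k)/(n-d_k)<\tau$. This is equivalent to the first member of \eqref{eq:alpha} being smaller than the last, so we can choose $\alpha_k>0$ with
\begin{equation}\label{eq:alpha}
\frac{P(s/n-\tau)}{n-s}<\alpha_k<\frac{Pd_k}{n(n-d_k)} .
\end{equation}
Then we choose $\eps_k>0$ so small that
\begin{equation}\label{eq:epsk}
\alpha_k(n-s)+P\tau-\frac{s(P+2\eps_k)}n-\eps_k>0 .
\end{equation}

We construct mappings $f_k\in\cD(\inte Q_0)$ and nested sets $X_k$, each a finite union of disjoint congruent cubes, starting from $f_0=\mathrm{id}$ and $X_0=Q_0$. Suppose $f_{k-1}$ and $X_{k-1}$ are given, and let $L$ be a Lipschitz constant for both $f_{k-1}$ and $f_{k-1}^{-1}$. Take $r,g,X$ from Proposition~\ref{prop:block} with $\eps=\eps_k$, where $r$ is very small. Subdivide the cubes of $X_{k-1}$ into cubes of a common side length $b_k\in[r^{\alpha_k}/2,r^{\alpha_k}]$, which we call \textit{$k$-cells}. There are at most $b_k^{-n}$ of them. Set
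\[
\lambda=b_k\,r^{(P-n+2\eps_k)/n}\le b_k .
\]
In each $k$-cell choose a cube of side $\lambda$, and transfer $g$ and $X$ to it by the homothety that maps $Q_0$ onto it. Let $W$ be the union of these cubes, let $X_k$ be the union of the copies of $X$, and let $h_k\in\cD(\inte W)$ be the mapping formed by the copies of $g$. Define $f_k=h_k\circ f_{k-1}$. If $r$ is small enough, the following hold.
\begin{enumerate}
\item[(a)] $b_k\le2^{-k}$, and both $f_k-f_{k-1}$ and $f_k^{-1}-f_{k-1}^{-1}$ are at most $2^{-k}$ in the supremum norm.
\item[(b)] $\|Df_k-Df_{k-1}\|_{L^p}+\|D(f_k^{-1})-D(f_{k-1}^{-1})\|_{L^q}\le2^{-k}$.
\item[(c)] $\cH^{d_k}_\infty(f_k^{-1}(X_k))\le2^{-k}$.
\item[(d)] The normalized Lebesgue measure $m_k$ on $X_k$ satisfies $m_k(R\cap B(x,u))\le u^s$ for every $k$-cell $R$ and all $x$, $u$.
\end{enumerate}
Indeed, (a) holds because $h_k$ maps each $k$-cell onto itself. For (b), the two differences vanish outside $f_{k-1}^{-1}(W)$ and $W$, respectively. On these sets they are at most $2L\|Dh_k\|\circ f_{k-1}$ and $2L\|D(h_k^{-1})\|$, since a matrix of determinant $1$ has norm at least $1$. By Proposition~\ref{prop:block} (ii),
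\[
\int_W\big(\|Dh_k\|^p+\|D(h_k^{-1})\|^q\big)\le b_k^{-n}\lambda^nr^{n-P-\eps_k}=r^{\eps_k},
\]
which gives (b). By Proposition~\ref{prop:block} (i), the content in (c) is at most
\[
b_k^{-n}(L\lambda r)^{d_k}=L^{d_k}\,b_k^{d_k-n}\,r^{d_k(P+2\eps_k)/n},
\]
and this tends to $0$ with $r$ by \eqref{eq:alpha}. Lastly, $m_k(R)=m_{k-1}(R)=b_k^n/|X_{k-1}|$, so Proposition~\ref{prop:block} (iii) gives
\[
\frac{m_k(R\cap B(x,u))}{u^s}\le\frac{b_k^n\lambda^{-s}r^{P\tau-s-\eps_k}}{|X_{k-1}|}
=\frac{b_k^{n-s}\,r^{P\tau-s(P+2\eps_k)/n-\eps_k}}{|X_{k-1}|},
\]
which tends to $0$ with $r$ by \eqref{eq:epsk}. This completes the inductive step.

By (a), the mappings $f_k$ and $f_k^{-1}$ converge uniformly to mutually inverse homeomorphisms $f$ and $f^{-1}$, equal to the identity outside $Q_0$. Passing to the limit in $\int\psi\circ f_k=\int\psi$ for $\psi\in C_c(\R^n)$ shows that $f$ preserves Lebesgue measure. By (b), $f\in W^{1,p}_\loc$, $f^{-1}\in W^{1,q}_\loc$, and $\det Df=1$ almost everywhere.

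Let $X_\infty=\bigcap_kX_k$ and $E=f^{-1}(X_\infty)$. For $j>k$ the mapping $h_j$ is supported in $X_k$, so $f_j^{-1}(X_k)=f_k^{-1}(X_k)$. This set is closed, and hence it contains $E$. By (c) and $d_k\to d$, we have $\dim_HE\le d$.

It remains to estimate the dimension of $f(E)=X_\infty$ from below. Let $m$ be a weak limit point of $(m_k)$, which is a probability measure on $X_\infty$. The sequence $(b_k)$ decreases to $0$. Suppose $b_{k+1}\le u<b_k$. For $j>k$, the measures $m_j$ and $m_k$ give the same mass to each $(k+1)$-cell, so
\[
m_j(B(x,u))\le m_k\big(B(x,(1+\sqrt n)u)\big).
\]
The last ball meets at most $C(n)$ of the $k$-cells. By (d), and after letting $j\to\infty$, we find $m(B(x,u))\le C'(n)\,u^s$ for all $u<b_1$. The mass distribution principle yields $\dim_Hf(E)\ge s$, and the proof is complete.
\end{proof}

\section{Mappings with no assumption on the inverse}\label{sec:single}

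\begin{proof}[Proof of Corollary~\ref{cor:single}]
Set $q=p/(n-1)\ge1$. By Lemma~\ref{lem:inverse}, $f^{-1}$ is an incompressible homeomorphism in $W^{1,q}_\loc$. Apply Theorem~\ref{thm:upper} to $f$ with the exponents $(p,q)$, and to $f^{-1}$ with the exponents $(q,p)$. This shows that $d<n$ if and only if $s<n$, and it gives \eqref{eq:single}. The estimate for the codimensions then follows from \eqref{eq:beta}. Both pairs of exponents satisfy \eqref{eq:range}. Hence the mapping of Theorem~\ref{thm:sharp} for $(p,q)$ attains the first bound, and the inverse of the mapping for $(q,p)$ attains the second.
\end{proof}

\begin{remark}
Suppose $n\ge3$ and $1\le p<n-1$. Proposition~\ref{prop:upper}, applied to $g=f$, still gives $d\le\beta_p(s)$ when $s<n$. This remains optimal, as is seen by inverting the mapping of Theorem~\ref{thm:sharp} for the exponents $(1,p)$. In the other direction Theorem~\ref{thm:CHM} is no longer available, and our upper bound requires the inverse to be Sobolev. We do not know whether, without that assumption, an incompressible homeomorphism in $W^{1,p}$ can map a set of dimension less than $n$ onto a set of dimension $n$.
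\end{remark}

\begin{thebibliography}{99}

\bibitem{Astala} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994), 37--60.

\bibitem{Ball77} J. M. Ball, \emph{Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Rational Mech. Anal. 63 (1977), 337--403.

\bibitem{Ball81} J. M. Ball, \emph{Global invertibility of Sobolev functions and the interpenetration of matter}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981), 315--328.

\bibitem{BMT} Z. M. Balogh, R. Monti and J. T. Tyson, \emph{Frequency of Sobolev and quasiconformal dimension distortion}, J. Math. Pures Appl. 99 (2013), 125--149.

\bibitem{BTW} Z. M. Balogh, J. T. Tyson and K. Wildrick, \emph{Dimension distortion by Sobolev mappings in foliated metric spaces}, Anal. Geom. Metr. Spaces 1 (2013), 232--254.

\bibitem{BHM} O. Bouchala, S. Hencl and A. Molchanova, \emph{Injectivity almost everywhere for weak limits of Sobolev homeomorphisms}, J. Funct. Anal. 279 (2020), 108658.

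\bibitem{BN} E. Bru\`e and Q.-H. Nguyen, \emph{Sobolev estimates for solutions of the transport equation and ODE flows associated to non-Lipschitz drifts}, Math. Ann. 380 (2021), 855--883.

\bibitem{CKK} A. Cianchi, M. V. Korobkov and J. Kristensen, \emph{Distortion of Hausdorff measures under Orlicz--Sobolev maps}, arXiv:2208.08152.

\bibitem{CHM} M. Cs\"ornyei, S. Hencl and J. Mal\'y, \emph{Homeomorphisms in the Sobolev space $W^{1,n-1}$}, J. Reine Angew. Math. 644 (2010), 221--235.

\bibitem{DO} A. Douady and J. Oesterl\'e, \emph{Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris S\'er. A-B 290 (1980), A1135--A1138.

\bibitem{GV} F. W. Gehring and J. V\"ais\"al\"a, \emph{Hausdorff dimension and quasiconformal mappings}, J. London Math. Soc. (2) 6 (1973), 504--512.

\bibitem{HeiKos} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998), 1--61.

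\bibitem{HH} S. Hencl and P. Honz\'ik, \emph{Dimension distortion of images of sets under Sobolev mappings}, Ann. Acad. Sci. Fenn. Math. 40 (2015), 427--442.

\bibitem{HK06} S. Hencl and P. Koskela, \emph{Regularity of the inverse of a planar Sobolev homeomorphism}, Arch. Ration. Mech. Anal. 180 (2006), 75--95.

\bibitem{HKbook} S. Hencl and P. Koskela, \emph{Lectures on mappings of finite distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{Hirsch} M. W. Hirsch, \emph{Differential topology}, Graduate Texts in Math. 33, Springer, 1976.

\bibitem{Hitruhin} L. Hitruhin, \emph{Stretching multifractal spectra and area compression of homeomorphisms with integrable distortion in higher dimensions}, arXiv:1806.00086.

\bibitem{IM} T. Iwaniec and G. Martin, \emph{Quasiconformal mappings and capacity}, Indiana Univ. Math. J. 40 (1991), 101--122.

\bibitem{Kaufman} R. P. Kaufman, \emph{Sobolev spaces, dimension, and random series}, Proc. Amer. Math. Soc. 128 (2000), 427--431.

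\bibitem{Li} J. Li, \emph{Geometric properties of images of a ball under incompressible Sobolev mappings}, arXiv:2612.28066.

\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{Palais} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.

\bibitem{Tyson} J. T. Tyson, \emph{Quasiconformal and Sobolev distortion of dimension}, arXiv:2603.11217.

\bibitem{Ukhlov} A. D. Ukhlov, \emph{On mappings generating the embeddings of Sobolev spaces}, Siberian Math. J. 34 (1993), 165--171.

\end{thebibliography}

\end{document}
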